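\documentclass[twocolumn,prb,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Polynomial-time Monte Carlo for a frustrated quantum spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Louis and Gros introduced the stochastic cluster series expansion for the
$xxz$-chain with a next-nearest-neighbor Ising coupling $J_{z2}$, and tested
its efficiency numerically. We prove that this frustrated chain can be
simulated classically at a cost polynomial in both its length and the inverse
temperature whenever $0\le 2J_{z2}\le\min\{J_x,J_z\}$. Our clusters consist of
spacings between up spins instead of sites. As applications we obtain
polynomial-time algorithms for the ground-state energy and for the conductance
at the Matsubara frequencies.
\end{abstract}
\maketitle

{\em Introduction}---
Quantum Monte Carlo methods such as the stochastic series expansion
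(SSE)\cite{SandSyl} are usually judged by numerical tests, because the absence
of a sign problem does not by itself bound their running time.

We consider the open chain of $N\ge4$ spins $1/2$,
\begin{eqnarray}\nonumber
H&=&\sum_{n=1}^{N-1}\Big\{\frac{J_x}{2}(S_n^+S_{n+1}^-+S_n^-S_{n+1}^+)
 +J_zS_n^zS_{n+1}^z\Big\}\\
&&+\ J_{z2}\sum_{n=1}^{N-2}S_n^zS_{n+2}^z,\qquad J_x>0,
\label{ham}
\end{eqnarray}
a standard non-integrable model of spinless fermions.\cite{phase} Louis and
Gros\cite{LG} split it into three-site clusters. Their stochastic cluster
series expansion (SCSE) lowers the weight of the ``bounces'' in the loop
update and gave smaller statistical errors than the SSE. It comes with no
bound on the cost.

The bounds available for general chains grow faster than any power of the
inverse temperature $\beta$.\cite{oneD} Bounds polynomial in $N$ and $\beta$
are known for unfrustrated $xy$-models.\cite{BG,RT} A recent counting theorem
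of Chen and Liu\cite{CL} also covers the disordered regime of the six-vertex
model, bipartite Heisenberg antiferromagnets, and Hubbard models with Kramers
symmetry.\cite{RTPZ} The spin Hamiltonians in this list belong to the
Suzuki--Fisher class,\cite{SF} whose ground-state energies can be computed
efficiently on a quantum computer.\cite{BGLW} No other spin-$1/2$ Hamiltonian
has a Gibbs operator with the Lee--Yang property at all
temperatures.\cite{Wei}

In that class every site has an axis such that, on every bond, the coupling
along the axes is ferromagnetic and dominant. For $J_{z2}>0$ the axes at $n$
and $n+2$ would have to be $+z$ and $-z$, and one of the two bonds between
them would then violate the condition. So (\ref{ham}) lies outside the class
for every $J_{z2}>0$, and we know of no earlier polynomial bound for it. We
prove the following, with $J=J_x+J_z$ and all input parameters rational.

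\medskip
\noindent{\bf Theorem.} {\em Suppose that
\begin{equation}
0\le 2J_{z2}\le\min\{J_x,J_z\}.
\label{strip}
\end{equation}
For every $\beta>0$, every number $M$ of up spins and every $0<\delta<1$, a
classical randomized algorithm computes, with probability at least $3/4$,
\begin{itemize}
\item the partition function $Z_M=\Tr_M e^{-\beta H}$ with relative error
$\delta$,
\item the correlation function
$$C(\tau)=Z_M^{-1}\Tr_M\big(e^{-(\beta-\tau)H}O_1e^{-\tau H}O_2\big)$$
with absolute error $\delta$, for $0\le\tau\le\beta$ and diagonal $O_1,O_2$
with efficiently computable entries in $[-1,1]$.
\end{itemize}
The number of arithmetic operations is polynomial in $N$, $\beta J$,
$1/\delta$ and the length of the input.}
\medskip

The algorithm keeps the idea of regrouping the Hamiltonian into suitable
plaquettes. It changes the variables on which they act, and it replaces the
loop update by the sampler of Ref.~\onlinecite{CL}.

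{\em Conventional clusters}---
We first determine how far clusters of sites can reduce the bounces. This part
is not needed for the theorem. From now on every second spin is rotated by
$\pi$ about the $z$-axis, so that the hopping amplitude is $-t$ with
$t=J_x/2$.

Write $H=\sum_ch_c$, where $h_c$ has a diagonal part $V_c$ and constant
hopping amplitudes $-t^c_b\le0$ on the bonds $b$. The plaquette weights are
the matrix elements of a large constant minus $h_c$. A block of the
directed-loop equations\cite{SandSyl} has a bounce-free solution exactly when
its largest weight is at most the sum of the others.\cite{Syl}

After the in-going leg has been flipped, the top and bottom of a plaquette
differ on one or three sites. With three sites, the weights in the block come
in equal pairs and no bounce is needed. With one site $n$, the block contains
one hopping state for each bond at $n$, and two diagonal states $\sigma$ and
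$\sigma^n$ that differ at $n$. The criterion is therefore
\begin{equation}
|V_c(\sigma)-V_c(\sigma^n)|\le\sum_{b\ni n}t^c_b .
\label{bounce}
\end{equation}
For the SCSE it reads $|J_z|+2|J_{z2}|\le J_x$. For an arbitrary splitting,
summing (\ref{bounce}) over $c$ at a bulk site gives the necessary condition
\begin{equation}
|J_z|+|J_{z2}|\le J_x .
\label{diamond}
\end{equation}
In the bulk this is also sufficient. Take four-site clusters with
$V_c=\frac12J_{z2}(S^z_nS^z_{n+2}+S^z_{n+1}S^z_{n+3})$ and
$t^c_b=|J_{z2}|/4$ on the two outer bonds. What remains are two-site clusters
with coupling $J_z$ and $t^c_b=(J_x-|J_{z2}|)/2$. Both kinds obey
(\ref{bounce}).

The strip (\ref{strip}) is unbounded in $J_z$. In most of it, no such
splitting removes the bounces, and we use a different criterion.

{\em Admissible plaquettes}---
Let each leg carry an index in $\{0,\dots,K\}$. Consider a weight $F(c)\ge0$,
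not identically zero, which vanishes unless all indices $c_i$ are in this
range and add up to a fixed number $s\ge2$. With $e_i$ the unit vectors, we
call $F$ {\em admissible} if it has two properties:
\begin{itemize}
\item {\em Exchange.} If $F(c)F(c')>0$ and $c_i>c'_i$, there is a $j$ with
$c_j<c'_j$ and $F(c-e_i+e_j)>0$.
\item {\em Signature.} For every index vector $\alpha$ with sum $s-2$, the
matrix $Q_{ij}=F(\alpha+e_i+e_j)$ has at most one positive eigenvalue.
\end{itemize}
Equivalently, $\sum_cF(c)\prod_i\xi_i^{c_i}/c_i!$ is a Lorentzian polynomial
in the sense of Br\"and\'en and Huh.\cite{BH} This normalization was used for
integer flows in Ref.~\onlinecite{BLP}. We need two known results.

(A) A Lorentzian polynomial of degree at most $K$ in each variable stays
Lorentzian under polarization. This operation replaces $\xi_i^a$ by
$\binom Ka^{-1}$ times the $a$th elementary symmetric polynomial in $K$ new
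variables. Non-zero Lorentzian polynomials are log-concave on the positive
orthant (Ref.~\onlinecite{BH}, Proposition 3.1 and Theorem 2.30).

(B) Let $p,q$ be multi-affine polynomials in $\xi_1,\dots,\xi_\nu$ with
non-negative coefficients, both log-concave on the positive orthant. Suppose
that their coefficients can be evaluated, that one monomial of each is given,
and that ${\cal R}$ is a known bound on the ratios of the non-zero
coefficients of each. Then the coefficient of $\xi_1\cdots\xi_\nu$ in $pq$ can
be estimated with relative error $\eta$ and success probability $3/4$ by
$\tilde O(\nu^{11}(\nu+\ln{\cal R})^2/\eta^2)$ operations and evaluations
(Ref.~\onlinecite{CL}, Theorem 1.6).

Now take a network formed by two families of admissible weights. Every leg
joins a weight of the first family to one of the second, and its indices at
the two ends add up to $K$. Give each leg $K$ variables, and let $p$ and $q$
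be the products of the polarized polynomials of the two families. Both are
multi-affine, and log-concave by (A). In the coefficient of
$\xi_1\cdots\xi_\nu$, a leg with indices $a$ and $K-a$ contributes the factor
$$\binom Ka\,\frac{(K-a)!}{K!}\,\frac{a!}{K!}=\frac1{K!},$$
which does not depend on $a$. Hence (B) estimates the partition function of
any such network.

Clusters of sites fail this criterion when $J_{z2}\ne0$. Take the plaquette
$1-\epsilon h_c$ with $K=1$, counting up spins on its top legs and down spins
on its bottom legs. Let $\alpha$ vanish on the four legs of the sites $n$ and
$n+2$, and let it describe unchanged spins elsewhere. No spin hops between
these two sites, so $Q$ has the principal submatrix
$\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$, where $Y$ holds
four diagonal weights. We have $\det Y=\pm\epsilon\kappa_c+O(\epsilon^2)$,
with $\kappa_c$ the mixed difference of $V_c$ in the two spins. Since
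$\sum_c\kappa_c=J_{z2}$, some cluster gives two positive eigenvalues for all
small $\epsilon$.

{\em Spacing variant}---
The obstacle is an interaction between variables that no hopping term
connects. It disappears if we pass to the spacings between up spins. This
change of variables is familiar from exclusion and zero-range
processes,\cite{EH} and it turns the $xx$-chain into the phase
model.\cite{BIK}

Put $K=N-M$. Sectors with $M\le1$ or $K\le1$ have dimension at most $N$ and
can be treated directly, so let $M,K\ge2$. Let $r_k$ be the number of down
spins to the left of the $k$th up spin, with $r_0=0$ and $r_{M+1}=K$. The
spacings
$$d_k=r_{k+1}-r_k\ge0,\qquad k=0,\dots,M,$$
add up to $K$ and label the basis states. Let $X_k$ be the sum of the two
operators that shift $r_k$ by $\pm1$, with amplitude one when the spacings
stay non-negative. Writing $[\,\cdot\,]$ for an indicator, put
$\Pi_k=[d_{k-1}+d_k=0]$. The occupations $\rho_n=S_n^z+1/2$ satisfy
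\begin{eqnarray*}
\sum_n\rho_n\rho_{n+1}&=&\sum_{k=1}^{M-1}[d_k=0],\\
\sum_n\rho_n\rho_{n+2}&=&\sum_{k=1}^{M-1}[d_k=1]+\sum_{k=2}^{M-1}\Pi_k .
\end{eqnarray*}
Apart from a multiple of $M$, the terms of $H$ linear in $\rho$ are
$\frac12(J_z+J_{z2})\rho_1+\frac12J_{z2}\rho_2$ and their mirror images. Here
$\rho_1=[d_0=0]$ and $\rho_2=[d_0=1]+\Pi_1$. Thus $H=E+H'$, with the constant
$$E=J_z\frac{N-1}4+J_{z2}\frac{N-2}4-(J_z+J_{z2})M$$
and
\begin{equation}
H'=\sum_{k=0}^Mu_k(d_k)+\sum_{k=1}^M(w_k\Pi_k-tX_k).
\label{spacing}
\end{equation}
The couplings are $w_1=w_M=J_{z2}/2$ and $w_k=J_{z2}$ otherwise. The
potentials $u_k(d)$ vanish for $d\ge2$, and
$$
\big(u_k(0),u_k(1)\big)=
\begin{cases}
(J_z,\;J_{z2}),&0<k<M,\\
\frac12(J_z+J_{z2},\;J_{z2}),&k=0,M.
\end{cases}
$$
All $u_k$ are convex if $J_z\ge2J_{z2}\ge0$, which is the convexity condition
known from classical lattice gases.\cite{Hub} The remaining interaction
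$\Pi_k$ involves the same two spacings as the hopping $X_k$, so the two form
one cluster.

As in Ref.~\onlinecite{BG}, we approximate $e^{-\beta H'}$ by a fixed product
of plaquettes. Since $X_k\Pi_k=0$ and $\|X_k\|\le2$, the norms of the terms in
(\ref{spacing}) add up to at most $\Gamma=NJ$. For $0<\eta<1$ set
$L=\lceil4(1+\beta\Gamma)^2/\eta\rceil$, $\epsilon=\beta/2L$, and
\begin{eqnarray*}
G_k&=&1+\epsilon tX_k-\epsilon w_k\Pi_k,\qquad D_k=1-\epsilon u_k(d_k),\\
{\cal T}&=&UU^T,\qquad U=G_1\cdots G_MD_0\cdots D_M .
\end{eqnarray*}
Let $\gamma=2\epsilon\Gamma\le1/4$. Both ${\cal T}$ and $e^{-2\epsilon H'}$
differ from $1-2\epsilon H'$ by at most $e^\gamma-1-\gamma$ in norm. They
therefore differ from each other by at most $1.1\gamma^2$, and their
eigenvalues exceed $0.7$. The resolvent integral for the logarithm gives
$\|\ln{\cal T}+2\epsilon H'\|\le1.1\gamma^2/0.7\le2\gamma^2$. Hence
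\begin{equation}
{\cal T}=e^{-\beta\tilde H/L},\qquad
\beta\|\tilde H-H'\|\le2L\gamma^2\le\eta ,
\label{trotter}
\end{equation}
with $\tilde H$ Hermitian.

Expanding $\Tr{\cal T}^L$ in the basis of spacings gives a network of $2LM$
plaquettes $G_k$. Two successive plaquettes acting on the same spacing are
joined by a {\em link}. Its weight $\phi(d)$ is the product of the factors
$D_k$ between them. For the moment we let every spacing range over
$\{0,\dots,K\}$ and drop the constraint on their sum.

We give a plaquette leg the index $d$ if it is on top and $K-d$ if it is at
the bottom. The plaquettes form the first family of weights. The links form
the second, with indices $(K-d,d)$. We now show that both are admissible.

Call a non-negative sequence log-concave if its support is an interval and
$\phi(d)\phi(d+2)\le\phi(d+1)^2$. For a link these are precisely the exchange
and signature properties. Each factor $1-\epsilon u_k(d)$ is positive and
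concave, hence log-concave, and so is any product of them.

For a plaquette put $\theta=\epsilon t$ and $v=\epsilon w_k$, both less than
one. With top indices $a_1,a_2$ and bottom indices $b_1,b_2$, the weight is
\begin{equation}
F(a_1,b_1,a_2,b_2)=f(a_1+b_1-K)\,\chi(a_1+a_2)
\label{plaq}
\end{equation}
when the four indices add up to $2K$. Here $f(0)=1$, $f(\pm1)=\theta$,
$\chi(0)=1-v$, and $\chi=1$ on the positive integers. All other values are
zero. Both $f$ and $\chi$ are log-concave.

The support of $F$ is given by the range of the indices, their total, and the
condition $|a_1+b_1-K|\le1$. To check the exchange property, group the legs
into the pairs $(a_1,b_1)$ and $(a_2,b_2)$, and let $c_i>c_i'$. If the partner
$j$ of $i$ has $c_j<c_j'$, choose it, and the pair sums do not change.
Otherwise the pair of $i$ has a larger sum in $c$ than in $c'$. The other pair
then contains a $j$ with $c_j<c'_j$, and the exchange moves both pair sums
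toward their values in $c'$. In either case we stay in the support.

For the signature we use three operations that cannot increase the number of
positive eigenvalues of a symmetric matrix: duplicating a row and its column,
setting a row and its column to zero, and lowering a diagonal entry. The
parameter $v$ enters (\ref{plaq}) only at the point $c^*=(0,K,0,K)$, which
leaves three cases.

I) $F(c^*)$ is not an entry of $Q$. Let $l$ be the value of $a_1+b_1-K$ at
$\alpha$. Without the upper limit $K$ on the indices, $Q$ would arise by
duplication from
$$\begin{pmatrix}f(l+2)&f(l+1)\\f(l+1)&f(l)\end{pmatrix},$$
whose determinant is non-positive. The upper limit sets row and column $i$ to
zero if $\alpha_i=K$, and sets $Q_{ii}$ to zero if $\alpha_i=K-1$. So $Q$ has
at most one positive eigenvalue. For $v=0$ this argument covers every
$\alpha$.

II) $F(c^*)$ is a diagonal entry of $Q$. Then $Q$ arises from the matrix for
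$v=0$ by lowering that entry, and the same conclusion holds.

III) $F(c^*)$ is an off-diagonal entry. This forces $\alpha=(0,K-1,0,K-1)$ and
$$Q=\begin{pmatrix}
\theta&\theta&1&1\\
\theta&0&1&1-v\\
1&1&\theta&\theta\\
1&1-v&\theta&0
\end{pmatrix}.$$
On vectors that are even or odd under exchange of the two pairs, $Q$ reduces
to
$$Q_\pm=\begin{pmatrix}\theta\pm1&\theta\pm1\\
\theta\pm1&\pm(1-v)\end{pmatrix}.$$
Subtracting the first row and column from the second shows that $Q$ is
congruent to
\begin{equation}
{\rm diag}(\theta+1,\;-v-\theta,\;\theta-1,\;v-\theta).
\label{inertia}
\end{equation}
There is exactly one positive eigenvalue if and only if $v\le\theta$, that is,
$w_k\le t$. This holds for all $k$ when $2J_{z2}\le J_x$.

Under (\ref{strip}) all weights of the network are therefore admissible.

{\em Fixed chain length}---
The total $j=\sum_kd_k$ is conserved in imaginary time, but our network sums
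over all its values $0\le j\le R=(M+1)K$. Let $z_j$ be the contribution of
total $j$. We need $z_K=\Tr{\cal T}^L$, for which the upper limit on the
spacings has no effect.

Every $z_j$ is positive, since time-independent configurations contribute.
There are at most $(K+1)^{4LM}$ configurations, and each non-zero weight is a
product of at most $4LN$ factors in $[\theta,1]$. Hence
$|\ln z_j|\le B=4LN\ln(N/\theta)$.

Multiply each link that crosses time zero by $\lambda^d$. The links remain
log-concave, and the partition function of the network becomes
$$\Xi(\lambda)=\sum_jz_j\lambda^j .$$
We apply (B) with $\nu=8LMK$. The coefficients of $p$ and $q$ are explicit
products of local factors, and a non-zero one is found factor by factor. If
$|\ln\lambda|$ is polynomially bounded, so is $\ln{\cal R}$. Thus
$\Xi(\lambda)$ can be estimated at polynomial cost. Taking medians of repeated
runs makes the failure probability exponentially small.

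Fixing the value of a link also leaves its weight log-concave. We can
therefore draw the links one after another, estimating each conditional
probability by (B).\cite{JVV} This samples the network at polynomial cost, up
to any inverse-polynomial error in total variation. The total $j$ then has the
distribution $\pi_\lambda(j)=z_j\lambda^j/\Xi(\lambda)$.

It remains to find a $\lambda$ for which $j=K$ is not rare. We claim that
\begin{equation}
z_{j-1}z_{j+1}\le z_j^2,\qquad 0<j<R.
\label{logconc}
\end{equation}
This is a form of the log-concavity of heights of random
surfaces,\cite{Shef} and we include a proof.

Describe a configuration by $r_0$, $r_{M+1}$, and the values of each $r_k$
between successive plaquettes $G_k$. We allow any value of $r_0$. By
(\ref{plaq}), a plaquette that changes $r_k$ to $\hat r_k$ has the weight
$f(\hat r_k-r_k)\chi(r_{k+1}-r_{k-1})$. A link has the weight
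$\phi(r_{k+1}-r_k)$, with $\phi=0$ outside $\{0,\dots,K\}$. So the total
weight $W(r)$ is a product of log-concave functions of differences.

Replace two configurations $r,r'$ by their pointwise maximum $r\vee r'$ and
minimum $r\wedge r'$. For each factor, the two new differences lie between the
two old ones and have the same sum. Therefore
$$W(r)W(r')\le W(r\vee r')W(r\wedge r').$$
By the four functions theorem,\cite{AD} this inequality extends to the total
weights of finite sets:
$W(\Omega)W(\Omega')\le W(\Omega\vee\Omega')W(\Omega\wedge\Omega')$.
Let $\Omega$ and $\Omega'$ consist of the allowed configurations with
$(r_0,r_{M+1})=(0,j+1)$ and $(1,j)$. Their maxima have the boundary values
$(1,j+1)$, and their minima have $(0,j)$. As $W$ is invariant under a common
shift of all variables, (\ref{logconc}) follows.

Consequently $\pi_\lambda$ is unimodal for every $\lambda$. Thus
$\pi_\lambda(K)$ is the largest probability either among $j\le K$ or among
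$j\ge K$. With $\Phi(\lambda)=\sum_{j\le K}\pi_\lambda(j)$ we obtain
\begin{equation}
\frac14\le\Phi(\lambda)\le\frac34\quad\Longrightarrow\quad
\pi_\lambda(K)\ge\frac1{4(R+1)} .
\label{notrare}
\end{equation}

Put $B'=2B+\ln4R$. Then $\Phi\ge3/4$ for $\ln\lambda\le-B'$, and $\Phi\le1/4$
for $\ln\lambda\ge B'$. The derivative $d\Phi/d\ln\lambda$ is the covariance
of $j$ and $[j\le K]$, so its modulus is at most $R$. Cover the range
$|\ln\lambda|\le B'$ by the powers of $1+1/(20R)$. There are polynomially many
of them, and one has $|\Phi-1/2|\le1/20$. We estimate $\Phi$ at each to within
$1/20$ by sampling, and select a point whose estimate is within $1/10$ of
$1/2$. There (\ref{notrare}) applies.

At this $\lambda$, $O(R/\eta^2)$ samples determine $\pi_\lambda(K)$ with
relative error $\eta$, and we obtain
\begin{equation}
z_K=\lambda^{-K}\,\Xi(\lambda)\,\pi_\lambda(K).
\label{zK}
\end{equation}
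Discarding the samples with $j\ne K$ gives samples of the world lines of
$\Tr{\cal T}^L$, at an overhead $O(R)$.

{\em Frustrated system}---
We can now finish the proof of the theorem. By (\ref{trotter}), $Z_M$ and
$e^{-\beta E}z_K$ agree within a factor $e^{\pm\eta}$. Together with
(\ref{zK}) and $\eta=\delta/10$, this proves the first statement.

For the second, interpolate linearly between $H'$ and $\tilde H$. By Duhamel's
formula and H\"older's inequality, the derivative of $C(\tau)$ along the
interpolation is at most $2\beta\|\tilde H-H'\|\le2\eta$ in modulus.
H\"older's inequality also gives $|dC/d\tau|\le\|[H',O_1]\|\le2\Gamma$.
Rounding $\tau$ to the nearest multiple $l\beta/L$ thus costs at most
$\beta\Gamma/L\le\eta$. So $C(\tau)$ is within $3\eta$ of
$$\Tr\big({\cal T}^{L-l}O_1{\cal T}^lO_2\big)\big/\Tr{\cal T}^L .$$
This is the average over world lines of a quantity in $[-1,1]$, and
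$O(\eta^{-2})$ samples determine it to within $\eta$. The theorem is proved.

Averaging over the $N+1$ sectors with the weights $Z_Me^{\beta hM}$ extends
both statements to the full Gibbs state in any uniform field $h$. In
particular we obtain the quantity simulated by Louis and Gros,\cite{LG}
$$g(\omega_m)=-\omega_m\int_0^\beta\cos(\omega_m\tau)
\langle P_xP_y(i\tau)\rangle\,d\tau ,$$
where $\hbar=e=1$, $\omega_m=2\pi m/\beta$ and $P_x=\sum_{n>x}S_n^z$. The
correlation function is bounded by $N^2/4$ and its derivative by
$\Gamma N^2/2$. A Riemann sum therefore gives $g(\omega_m)$ with absolute
error $\delta$ at a cost polynomial in $N$, $\beta J$, $m$ and $1/\delta$. The
extrapolation to $\omega=0$ is a separate step, which we do not control.

The ground-state energy $E_M$ of a sector satisfies
$$0\le E_M+\beta^{-1}\ln Z_M\le\beta^{-1}N\ln2 .$$
Choosing $\beta=2N/\Delta$ determines $E_M$ to within $\Delta$ at a cost
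polynomial in $N$ and $J/\Delta$. This is an error in the total energy, and no
spectral gap is assumed.

According to the numerical phase diagrams,\cite{phase} the strip (\ref{strip})
meets both the Luttinger liquid and the gapped N\'eel phase, and it crosses
the transition between them. For $0\le J_z\le J_x$ it contains the whole range
$0\le J_{z2}\le J_z/2$, in which Louis and Gros found the conductance to rise
to its maximum. It contains their line $J_z=2J_{z2}$ up to $J_z=J_x$. It does
not contain their stronger couplings on that line, nor the region
$2J_{z2}>J_z$.

{\em Conclusion}---
Throughout the strip (\ref{strip}), the frustrated chain can be simulated
classically at polynomial cost at every temperature and magnetization. This
includes couplings for which every splitting into clusters of sites, of the
kind considered above, has bounces.

Both limits of the strip are exact for our construction. For $2J_{z2}>J_x$ the
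last entry of (\ref{inertia}) is positive in the bulk. If $J_z\ge2J_{z2}\ge0$
fails, the bulk links are not log-concave for small $\epsilon$. We make no
claim of hardness outside the strip. The degree of our polynomial bound is
large, so the result does not show that this algorithm outruns the SCSE at
practical sizes. Whether a loop update in the spacing variables also converges
in polynomial time remains open.

\end{document}
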